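\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\dive{\operatorname{div}}
\def\curl{\operatorname{curl}}
\newcommand{\Hel}{\mathscr{H}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Taylor's conjecture]{A short proof of the
Faraco--Lindberg theorem on Taylor's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faraco and Lindberg showed that weak ideal limits of Leray--Hopf solutions of
3D MHD conserve magnetic helicity, up to an explicit gauge term when the domain
is multiply connected. We give a short proof of their full theorem. The
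induction equation is integrated between two times $s$ and $t$ and tested with
the Biot--Savart potential of $b(s)+b(t)$. The argument is the same for every
topology of the domain, and it needs no mollification, no Aubin--Lions Lemma and
no vector potentials with zero boundary values.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with $\mathscr{C}^{1,1}$ boundary
$\Gamma$ and outer unit normal $n$, and let $0<T<\infty$. In incompressible
magnetohydrodynamics (MHD) with viscosity $\nu>0$ and resistivity $\mu>0$, the
velocity $u$, magnetic field $b$ and total pressure $\Pi$ evolve from initial
data $u_0,b_0$ according to
\begin{align}
&\partial_t u+(u\cdot\nabla)u-(b\cdot\nabla)b-\nu\Delta u+\nabla\Pi=0,
  \label{MHD1}\\
&\partial_t b+\curl(b\times u)+\mu\curl\curl b=0, \label{MHD2}\\
&\dive u=\dive b=0. \label{MHD3}
\end{align}
The wall is no-slip and perfectly conducting:
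\begin{equation}\label{MHD4}
u=0,\qquad b\cdot n=0,\qquad (\curl b)\times n=0\qquad\text{on }\Gamma.
\end{equation}

By a \emph{vector potential} of a field $v$ we mean any
$\psi\in W^{1,2}(\Omega,\R^3)$ with $\curl\psi=v$, and the corresponding
\emph{magnetic helicity} is $\int_\Omega\psi\cdot v\,dx$. Taylor~\cite{Tay}
predicted that the helicity of $b$ changes very little when $\mu$ is small; see
\cite{CKS} for the mathematical formulation. Faraco and Lindberg~\cite{FL} proved
the conjecture, and they also treated multiply connected domains, where helicity
depends on the potential. With MacTaggart and Valli they later deduced a gauge
invariant formulation from that theorem~\cite{FLMV}. Beekie, Buckmaster and
Vicol~\cite{BBV} presented the argument of \cite{FL} on the torus $\T^3$, where
there is no boundary, and showed that general finite energy solutions of ideal
MHD need not conserve helicity.

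\vspace{0.3cm}
In this article we reprove the main theorem of \cite{FL}. To state it, let
$L^2_\sigma$ be the space of fields $v\in L^2(\Omega,\R^3)$ with $\dive v=0$ and
$v\cdot n|_\Gamma=0$. Leray--Hopf solutions are discussed in
\textsection\ref{Leray-Hopf}.

\begin{defin}[\cite{FL}]
Let $(u_j,b_j)$ be Leray--Hopf solutions of \eqref{MHD1}--\eqref{MHD4} with
viscosities $\nu_j$, resistivities $\mu_j\to0$ and initial data
$u_{j,0}\rightharpoonup u_0$, $b_{j,0}\rightharpoonup b_0$ in $L^2_\sigma$.
Suppose $u_j$ and $b_j$ converge weakly-$*$ in $L^\infty(0,T;L^2_\sigma)$ to $u$
and $b$. The pair $(u,b)$ is a \emph{weak ideal limit} if $\nu_j\to0$, and a
\emph{weak non-resistive limit} if $\nu_j$ does not depend on $j$.
\end{defin}

The topology of $\Omega$ enters through the orthogonal decomposition
\[
L^2_\sigma=L^2_\Sigma\oplus L^2_H,\qquad
L^2_H:=\{v\in L^2_\sigma\colon\curl v=0\},
\]
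for which we write $v=v_\Sigma+v_H$. We take this as the definition of
$L^2_\Sigma$; its description by vanishing fluxes through cuts~\cite{FT} will not
be needed.

\begin{defin}[\cite{FL}]\label{Parts}
If $\psi$ is a vector potential of $v\in L^2_\sigma$, then $\psi^H$ stands for
the unique vector potential of $v_H$ that lies in $L^2_\Sigma$ (see
\textsection\ref{Gauge}), and $\psi^\Sigma:=\psi-\psi^H$.
\end{defin}

\begin{thm}[{\cite[Theorem 1.5]{FL}}]\label{Main}
Let $(u,b)$ be a weak ideal or weak non-resistive limit of Leray--Hopf solutions
$(u_j,b_j)$. For every $j\in\N$, every $t\in[0,T)$ and all vector potentials
$\psi_j(t)$ of $b_j(t)$ and $\psi_{j,0}$ of $b_{j,0}$,
\begin{equation}\label{Main1}
\begin{split}
\int_\Omega\psi_j(t)\cdot b_j(t)\,dx
&=\int_\Omega\psi_{j,0}\cdot b_{j,0}\,dx
  -2\mu_j\int_0^t\int_\Omega b_j\cdot\curl b_j\,dx\,d\tau\\
&\quad+\int_\Gamma[\psi_j^\Sigma(t)-\psi_{j,0}^\Sigma]\times n
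  \cdot\psi_{j,0}^H\,dS.
\end{split}
\end{equation}
For a.e.\ $t\in(0,T)$ and all vector potentials $\psi(t)$ of $b(t)$ and $\psi_0$
of $b_0$,
\begin{equation}\label{Main2}
\int_\Omega\psi(t)\cdot b(t)\,dx=\int_\Omega\psi_0\cdot b_0\,dx
+\int_\Gamma[\psi^\Sigma(t)-\psi_0^\Sigma]\times n\cdot\psi_0^H\,dS.
\end{equation}
If $b\colon[0,T)\to L^2_\sigma$ is weakly continuous, \eqref{Main2} holds for
every $t\in[0,T)$.
\end{thm}

In \cite{FL} the boundary integrals are printed with a minus sign, which
corresponds to the inner normal. The sign above agrees with the correction
in~\cite{FLMV}. Taylor's conjecture and its multiply connected version
\cite[Theorem 1.2, Corollaries 1.3 and 1.6]{FL} follow.

\begin{cor}\label{Corollary}
In Theorem \ref{Main}, suppose either that $\Omega$ is simply connected or that
$\psi^\Sigma(t)\times n$, $\psi_0^\Sigma\times n$ and $\psi_{j,0}^\Sigma\times n$
vanish on $\Gamma$. Then
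\[
\int_\Omega\psi(t)\cdot b(t)\,dx=\int_\Omega\psi_0\cdot b_0\,dx
=\lim_{j\to\infty}\int_\Omega\psi_{j,0}\cdot b_{j,0}\,dx
\]
for a.e.\ $t$, and for every $t$ if $b$ is weakly continuous.
\end{cor}

We keep the general plan of \cite{FL}: derive a helicity balance for $\mu>0$,
bound the dissipation as Berger did in~\cite{Ber}, and pass to the limit using
the derivative gained by the potentials. In \cite{FL} each potential is split
into three parts, one of them supplied by the Borchers--Sohr theorem~\cite{BS}.
The balance is obtained by mollifying in time and treating $b_\Sigma$ and $b_H$
separately. The limit requires a second mollification, scalar potentials in
simply connected subdomains and the Aubin--Lions Lemma.

Here we use the Biot--Savart potential $Kb$ of the whole field. The operator $K$,
its symmetry and its relation to helicity are classical; see Cantarella, DeTurck
and Gluck~\cite{CDG}, Valli~\cite{Val}, and MacTaggart and Valli~\cite{MV}. Its
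periodic version is the gauge of~\cite{BBV}. Our main point is that the single,
time-independent test function $K(b(s)+b(t))$ gives the exact change of helicity
between times $s$ and $t$, so that no evolution equation for a potential is
needed. The same algebra explains why the midpoint rule preserves quadratic
invariants in numerical analysis. The limit is then taken at a fixed time, and
the boundary term comes from the symmetry of $K$ and one use of Green's formula.

\section{Background}

This section lists the standard facts that we use. No result of \cite{FL} is
among them. Function spaces consist of maps $\Omega\to\R^3$, and
$\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ are the inner product and norm of $L^2$.

\subsection{Solenoidal vector fields}

We use the Sobolev and Rellich--Kondrachov theorems, Lebesgue's differentiation
theorem in $L^1(0,T;L^2)$, and Green's formula
\begin{equation}\label{Green}
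\ip{f}{\curl g}-\ip{\curl f}{g}=\int_\Gamma f\times n\cdot g\,dS,
\qquad f,g\in W^{1,2}.
\end{equation}
We also need two textbook properties of $L^2_\sigma$ in bounded
$\mathscr{C}^{1,1}$ domains \cite[Chapter I, \S\S2--3]{GR}. The space
$C^\infty_{c,\sigma}$ of divergence-free test fields is dense in $L^2_\sigma$,
and
\begin{equation}\label{Regularity}
v\in L^2_\sigma,\ \curl v\in L^2\quad\Longrightarrow\quad
v\in W^{1,2}_\sigma:=W^{1,2}\cap L^2_\sigma.
\end{equation}

Let $P$ be the orthogonal projection of $L^2$ onto $L^2_\sigma$. Curls of test
fields lie in $L^2_\sigma$, and so $\curl P\theta=\curl\theta$ for all
$\theta\in L^2$. Hence $P$ maps $W^{1,2}$ into $W^{1,2}_\sigma$, by
\eqref{Regularity}, and it maps curl-free fields into $L^2_H\subset W^{1,2}$. For
$v\in L^2_\sigma$ we have $\ip{v}{\theta}=\ip{v}{P\theta}$, and therefore
\begin{equation}\label{Orthogonality}
v\in L^2_\Sigma\quad\Longleftrightarrow\quad
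\ip{v}{\theta}=0\ \text{ for all curl-free }\theta\in W^{1,2}.
\end{equation}

\subsection{Leray--Hopf solutions}\label{Leray-Hopf}

Denote the electric field by
\[
E:=b\times u+\mu\curl b.
\]
The following conditions are part of the definition of a Leray--Hopf solution
\cite[\S2.4]{FL}. They are all that we need; in particular, the momentum equation
is never used.
\begin{enumerate}
\item[(i)] $u,b\colon[0,T)\to L^2_\sigma$ are weakly continuous, take the initial
values $u_0,b_0$ and belong to $L^2(0,T;W^{1,2})$.
\item[(ii)] For each $\theta\in W^{1,2}_\sigma$ we have
$\frac{d}{dt}\ip{b}{\theta}=-\ip{E}{\curl\theta}$ in $\mathscr{D}'(0,T)$.
\item[(iii)] For every $t\in[0,T)$,
\begin{equation}\label{Energy}
\norm{u(t)}^2+\norm{b(t)}^2+2\mu\int_0^t\norm{\curl b}^2\,d\tau
\le\norm{u_0}^2+\norm{b_0}^2.
\end{equation}
\end{enumerate}
By (i) and the embedding $W^{1,2}\subset L^4$ we have $E\in L^1(0,T;L^2)$. Since
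$\ip{b}{\theta}$ is continuous in time, (ii) integrates to
\begin{equation}\label{Induction}
\ip{b(t)-b(s)}{\theta}=-\int_s^t\ip{E(\tau)}{\curl\theta}\,d\tau
\qquad\text{for all }s,t\in[0,T).
\end{equation}
Neither side changes when $\theta$ is replaced by $P\theta$. Thus
\eqref{Induction} holds for \emph{every} $\theta\in W^{1,2}$.

\section{The Biot--Savart potential and change of gauge}

The two lemmas of this section concern time-independent fields. The first
provides a convenient gauge and the second compares it with all the others.

\subsection{The Biot--Savart potential}

We include the proof of the following classical fact (cf.\ \cite{CDG,Val}).

\begin{lem}\label{Biot-Savart}
There is a bounded linear map $K\colon L^2_\sigma\to W^{1,2}$ such that
$\curl Kv=v$ and $\ip{Kv}{w}=\ip{v}{Kw}$ for all $v,w\in L^2_\sigma$.
\end{lem}

\begin{proof}
By density it suffices to consider $v,w\in C^\infty_{c,\sigma}$. Put
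$G(x):=1/(4\pi|x|)$ and $Kv:=\curl(G*v)$. As $G*v$ is divergence-free,
$\curl Kv=-\Delta(G*v)=v$. We have $\norm{Kv}\le C_\Omega\norm{v}$ because
$\nabla G$ is locally integrable, and $\norm{\nabla Kv}\le\norm{v}$ by
Plancherel's theorem. Finally, $G$ is even, so
$\ip{Kv}{w}=\ip{G*v}{\curl w}=\ip{v}{G*\curl w}=\ip{v}{Kw}$.
\end{proof}

We write $\Hel(v):=\ip{Kv}{v}$ for the helicity in this gauge. By symmetry,
\begin{equation}\label{Squares}
\Hel(v)-\Hel(w)=\ip{v-w}{K(v+w)}.
\end{equation}
The Rellich--Kondrachov Theorem makes $K\colon L^2_\sigma\to L^2$ compact, whence
\begin{equation}\label{Continuity}
v_j\rightharpoonup v\ \text{ in }L^2_\sigma\quad\Longrightarrow\quad
\Hel(v_j)\to\Hel(v).
\end{equation}

\subsection{Arbitrary vector potentials}\label{Gauge}

The field $\psi^H$ of Definition \ref{Parts} is $(PKv_H)_\Sigma$, which has curl
$v_H$ and lies in $W^{1,2}$ by \eqref{Regularity}. It is unique because
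$L^2_\Sigma\cap L^2_H=\{0\}$.

\begin{lem}\label{Gauge lemma}
Let $\psi,\psi_0$ be vector potentials of $v,v_0\in L^2_\sigma$. If
$v-v_0\in L^2_\Sigma$, then
\[
\ip{\psi}{v}-\ip{\psi_0}{v_0}=\Hel(v)-\Hel(v_0)
+\int_\Gamma[\psi^\Sigma-\psi_0^\Sigma]\times n\cdot\psi_0^H\,dS.
\]
\end{lem}

\begin{proof}
The fields $v$ and $v_0$ have the same harmonic part $h=\curl\psi_0^H$, and so
$\psi^H=\psi_0^H$ and $\psi-\psi_0=\psi^\Sigma-\psi_0^\Sigma$. Since $\psi-Kv$ is
curl-free, \eqref{Orthogonality} gives
\[
\ip{\psi}{v}-\Hel(v)=\ip{\psi-Kv}{h}=\ip{\psi}{h}-\ip{v}{Kh}.
\]
Subtract the same identity for $\psi_0$ and $v_0$. The right-hand side becomes
\[
\ip{\psi-\psi_0}{h}-\ip{v-v_0}{Kh}
=\ip{\psi-\psi_0}{\curl\psi_0^H}-\ip{\curl(\psi-\psi_0)}{\psi_0^H},
\]
because $v-v_0$ is orthogonal to the curl-free field $Kh-\psi_0^H$. Now apply
\eqref{Green}.
\end{proof}

\section{The proof of Theorem \ref{Main} and Corollary \ref{Corollary}}

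By Lemma \ref{Gauge lemma}, we only have to follow the harmonic part of the
magnetic field and the number $\Hel$. This is done by making three choices of
$\theta$ in \eqref{Induction}: a curl-free field, the field $K(b(t)+b(s))$, and a
test field.

\subsection{The helicity balance of Leray--Hopf solutions}

The first two choices give the following lemma, which is the core of the proof.

\begin{lem}\label{Balance}
If $(u,b)$ is a Leray--Hopf solution and $t\in[0,T)$, then
$b(t)-b_0\in L^2_\Sigma$ and
\[
\Hel(b(t))=\Hel(b_0)-2\mu\int_0^t\ip{b}{\curl b}\,d\tau.
\]
\end{lem}

\begin{proof}
For curl-free $\theta$ the right-hand side of \eqref{Induction} vanishes, so the
first claim follows from \eqref{Orthogonality}.

Next fix $s,t\in[0,T)$ and take $\theta=K(b(t)+b(s))$. By \eqref{Squares},
\begin{equation}\label{Two times}
\Hel(b(t))-\Hel(b(s))=-\Big\langle\int_s^tE(\tau)\,d\tau,\;b(t)+b(s)\Big\rangle.
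\end{equation}
Since $\norm{b}$ is bounded and $\norm{E}$ is integrable, $\Hel\circ b$ is
absolutely continuous. Let $s$ be a Lebesgue point of $E\in L^1(0,T;L^2)$, divide
\eqref{Two times} by $t-s$ and let $t\to s$. In $L^2$, the averages of $E$
converge strongly to $E(s)$, while $b(t)+b(s)$ converges weakly to $2b(s)$. Thus,
for a.e.\ $s$,
\[
(\Hel\circ b)'(s)=-2\ip{E(s)}{b(s)}=-2\mu\ip{\curl b(s)}{b(s)},
\]
as $(b\times u)\cdot b=0$ pointwise. Integration finishes the proof.
\end{proof}

\subsection{Weak convergence at fixed times}

From now on $(u_j,b_j)$ and $(u,b)$ are as in Theorem \ref{Main}. The initial
data converge weakly, so
$M^2:=\sup_j(\norm{u_{j,0}}^2+\norm{b_{j,0}}^2)$ is finite. The next lemma rests
on the equicontinuity estimate familiar from Hopf's construction of weak
solutions~\cite{Hop}.

\begin{lem}\label{Fixed times}
We have $b_j(t)\rightharpoonup b(t)$ in $L^2_\sigma$ for a.e.\ $t\in(0,T)$, and
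for every $t\in[0,T)$ if $b$ is weakly continuous.
\end{lem}

\begin{proof}
Fix $t$ such that $\delta^{-1}\int_t^{t+\delta}b\,d\tau\rightharpoonup b(t)$ as
$\delta\searrow0$. Every Lebesgue point of $b$ has this property, and every $t$
has it if $b$ is weakly continuous. For $\theta\in C_c^\infty$, \eqref{Energy}
gives
\[
|\ip{E_j}{\curl\theta}|
\le M^2\norm{\curl\theta}_{L^\infty}+\mu_jM\norm{\curl\curl\theta}\le C_\theta
\]
with $C_\theta$ independent of $j$ and time. By \eqref{Induction},
$\ip{b_j(t)}{\theta}$ is therefore within $C_\theta\delta$ of the average of
$\ip{b_j}{\theta}$ over $(t,t+\delta)$. The weak-$*$ convergence of $b_j$ yields
\[
\limsup_{j\to\infty}\Big|\ip{b_j(t)}{\theta}
-\frac1\delta\int_t^{t+\delta}\ip{b}{\theta}\,d\tau\Big|\le C_\theta\delta.
\]
Letting $\delta\searrow0$ we get $\ip{b_j(t)}{\theta}\to\ip{b(t)}{\theta}$. This
suffices, since $\norm{b_j(t)}\le M$ and $C_c^\infty$ is dense in $L^2$.
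\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Lemmas \ref{Balance} and \ref{Gauge lemma} give \eqref{Main1}. By Lemma
\ref{Balance}, the Cauchy--Schwarz inequality and \eqref{Energy},
\[
b_j(t)-b_{j,0}\in L^2_\Sigma\qquad\text{and}\qquad
|\Hel(b_j(t))-\Hel(b_{j,0})|\le M^2\sqrt{2\mu_jT}.
\]
Let $t$ be as in Lemma \ref{Fixed times} and let $j\to\infty$. The subspace
$L^2_\Sigma$ is weakly closed, so $b(t)-b_0\in L^2_\Sigma$, and
\eqref{Continuity} gives $\Hel(b(t))=\Hel(b_0)$. Lemma \ref{Gauge lemma} now
yields \eqref{Main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary}]
In a simply connected domain curl-free fields are gradients, so $L^2_H=\{0\}$ and
every $\psi^H$ is zero. Under either hypothesis, then, the boundary term in
\eqref{Main2} vanishes, which is the first equality. For the second, apply Lemma
\ref{Gauge lemma} to the fields $b_0$ and $b_{0,H}$ with potentials $\psi_0$ and
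$\psi_0^H$. The boundary term vanishes again and $\ip{\psi_0^H}{b_{0,H}}=0$, so
\[
\ip{\psi_0}{b_0}=\Hel(b_0)-\Hel(b_{0,H}).
\]
The same formula holds for each $b_{j,0}$. Since $b_{j,0}\rightharpoonup b_0$ and
$b_{j,0,H}\rightharpoonup b_{0,H}$, the claim follows from \eqref{Continuity}.
\end{proof}

\end{document}
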